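\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{obs}{Observation}
\newcommand{\pf}{\noindent{\sl Proof. }}
\newcommand{\R}{{\mathbb R}}
\newcommand{\TC}{{\mathcal C}}
\newcommand{\len}{{\rm length}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\sinc}{{\rm sinc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Total Curvature of Shortest Paths on Convex Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a shortest path on the boundary of a convex body in
$\R^n$ has total curvature at most $4^n$, and we construct polytopes
on which it is exponentially large in $n$. To our knowledge, a bound
independent of the body was previously known only for $n\leq 3$.
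In $\R^3$, where the best constant was known to lie between $2\pi$
and $10^6$, we place it between $3\pi$ and $48$. The path is
traversed once in each direction, which expresses its total
curvature through the lengths of two involutes. Minimality forces
each involute to move away from all of its earlier points, and a
Crofton-type formula then bounds its length.
\end{abstract}

\maketitle

\section{INTRODUCTION: CURVATURE OF A SHORTEST PATH}\label{intro}

A classical lemma of Liberman \cite{Li} implies that a geodesic arc
on a convex surface has finite total curvature, however rough the
surface may be. No single bound holds for all geodesic arcs, as a
helix on a cylinder shows. But a helix which makes more than half a
turn is not the shortest path between its ends.

Agarwal, Har-Peled, Sharir and Varadarajan \cite{AHSV} asked whether
the total curvature of a {\em shortest} path on a convex surface in
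$\R^3$ is bounded by an absolute constant. B\'ar\'any, Kuperberg and
Zamfirescu \cite{BKZ} gave a bound depending on the ratio of
circumradius to inradius. They also showed that the total curvature
can exceed $2\pi$, and that a shortest path can spiral around a line
arbitrarily many times. The question was answered by Lebedeva and
Petrunin \cite{LP}, with the constant $1000^2$. Their proof uses the
Gauss-Bonnet formula on the surface, and is confined to $\R^3$. As
far as we know, the question has remained open in every dimension
$n\geq 4$.

We settle it in all dimensions, and find the order of growth of the
constant. Write $\TC_n$ for the supremum of the total curvature of
shortest paths on boundaries of convex bodies in $\R^n$, $n\geq 2$.
We shall show (Theorems~\ref{upper}, \ref{expon} and~\ref{three})
that
$$
2\pi\cdot 5^{(\lfloor n/2\rfloor-1)/2}\ \leq\ \TC_n\ \leq\ 4^n,
\qquad\qquad 3\pi\ \leq\ \TC_3\ \leq\ 48 .
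$$

Our argument has a parallel in the work of Gulliver and Yamada \cite{GY} on the
total curvature of graphs, which combines two devices. The first is
to run through every edge twice, along an Euler circuit of the
double of the graph, and to superpose the contributions of the
several passages through a point. The second, going back to Milnor
\cite{M}, is to write the result as an integral over unit vectors
$e$ of a count of maxima of the height function $\ip{e}{\cdot}$, so
that local curvature may be compared with global information.

For an arc of length $\ell$, the circuit of the double is simply the
trip out and back. We weight the curvature on each leg by the
distance already travelled on that leg. The two weights at a point
are $t$ and $\ell-t$, and their sum is constant. The advantage is
that each weighted total curvature is the length of an
{\em involute}, the curve traced by the free end of a string which
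is unwound from the path. Our main new observation
(Lemma~\ref{unwind} and Proposition~\ref{expands}) is that the
involute of a shortest path always moves away from all of its
earlier points. Such curves, with the opposite orientation, were
studied by Manselli and Pucci \cite{MP}, and are now called
self-contracted (see \cite{DDDL}). At every time, for a definite
proportion of the directions $e$, the height along such a curve is
at least as great as it has ever been. Since the height can only
rise by a bounded amount, the length is bounded.

Section~\ref{defs} contains the definitions, and
section~\ref{unwinding} the unwinding argument. In
section~\ref{crofton} we give the Crofton-type formula, and replace
the constant of \cite{MP}, which is of order $n^{n/2}$, by an
exponential one. Section~\ref{nonsmooth} passes from smooth bodies
to arbitrary ones. In section~\ref{prescribed} we prove a converse:
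from any strictly self-contracted curve on the sphere we build
shortest paths whose tangent vectors follow it. The lower bounds are
deduced in section~\ref{lowbds}.

\section{DEFINITIONS OF TOTAL CURVATURE AND OF THE INVOLUTES}
\label{defs}

Shortest paths on a general convex hypersurface are not smooth, so
we use Milnor's definition \cite{M}.

\begin{defi}\label{deftc}
The {\em total curvature} of a polygonal arc is the sum of its
exterior angles. The total curvature $\TC(\gamma)$ of a continuous
arc $\gamma$ in $\R^n$ is the supremum of the total curvatures of
the polygonal arcs inscribed in $\gamma$.
\end{defi}

For a $C^2$ arc with curvature $k$, this agrees with $\int k\,ds$
\cite{M}. If arcs $\gamma_i$ converge uniformly to $\gamma$, then
each polygon inscribed in $\gamma$ is a limit of polygons inscribed
in the $\gamma_i$, and hence
\begin{equation}\label{lsc}
\TC(\gamma)\leq\liminf_{i\to\infty}\TC(\gamma_i).
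\end{equation}

A {\em convex body} $K\subset\R^n$ is a compact convex set with
interior points. A {\em shortest path} on $\partial K$ is one of
least length among all paths in $\partial K$ with the same
endpoints. Compactness is no restriction, since an unbounded convex
set may be cut off far from the path. We call $K$ {\em smooth} if
$\partial K$ is of class $C^\infty$ and has positive principal
curvatures.

\begin{defi}\label{defext}
For $x,y\in\R^n\setminus{\rm int}\,K$, the {\em exterior distance}
$d(x,y)$ is the infimum of the lengths of paths from $x$ to $y$
which avoid the interior of $K$.
\end{defi}

The nearest-point projection onto $K$ does not increase lengths, and
maps $\R^n\setminus{\rm int}\,K$ to $\partial K$. Therefore a
shortest path $\gamma:[0,\ell]\to\partial K$, parameterized by arc
length, satisfies
\begin{equation}\label{minimal}
d(\gamma(0),\gamma(t))=t,\qquad 0\leq t\leq\ell .
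\end{equation}

\begin{defi}\label{definv}
The {\em involute} of a smooth arc $\gamma:[0,\ell]\to\R^n$,
parameterized by arc length, is the curve
$$ w(t)=\gamma(t)-t\,\gamma'(t),\qquad 0\leq t\leq \ell. $$
We write $\overline w$ for the involute of the reversed arc
$t\mapsto\gamma(\ell-t)$.
\end{defi}

On a polytope, the corresponding points are the source images
familiar from the theory of unfoldings (see \cite{MiP}).

\begin{obs}\label{double}
Each of $w$ and $\overline w$ lies in a ball of radius $\ell$, and
$$ \ell\,\TC(\gamma)=\len(w)+\len(\overline w). $$
\end{obs}

Indeed, $|w(t)-\gamma(\ell)|\leq t+(\ell-t)$, and similarly for
$\overline w$. Since $w'=-t\gamma''$, the two lengths are
$\int_0^\ell t\,k(t)\,dt$ and $\int_0^\ell(\ell-t)\,k(t)\,dt$.

\section{UNWINDING A SHORTEST PATH}\label{unwinding}

In this section $K$ is a smooth convex body, and
$\gamma:[0,\ell]\to\partial K$ is a shortest path parameterized by
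arc length. Let $\nu(t)$ be the outer unit normal and $H_t$ the
tangent hyperplane of $K$ at $\gamma(t)$. We say that a point is
{\em above} $H_t$ if it lies in the open half-space into which
$\nu(t)$ points. As $\gamma$ is a geodesic, $\gamma''=-k\nu$ with
$k>0$. Thus
\begin{equation}\label{wprime}
w(t)\in H_t\qquad{\rm and}\qquad w'(t)=t\,k(t)\,\nu(t).
\end{equation}
Note that $w(t)\notin K$ for $t>0$, because $H_t$ meets $K$ only at
$\gamma(t)$.

\begin{lem}\label{unwind}
{\bf (Unwinding Lemma)} For each $x\in\partial K$, the function
$F(t)=d(w(t),x)$ is nondecreasing.
\end{lem}

\pf
Since $w$ is a smooth curve avoiding the interior of $K$, the
function $F$ is Lipschitz. Fix $t\in(0,\ell)$, and for $\eta>0$ put
$y=w(t)+\eta\,w'(t)$. By \eqref{wprime}, $y$ is above $H_t$, and its
orthogonal projection to $H_t$ is $w(t)$.

Any path from $y$ to $x$ meets $H_t$, say first at $z$. Replace the
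part from $y$ to $z$ by the segment from $w(t)$ to $z$. This segment
is no longer than the part it replaces. It lies in $H_t$, so it
avoids the interior of $K$. Hence $d(y,x)\geq F(t)$.

For small $\eta$, both $y$ and $w(t+\eta)$ lie in a ball about
$w(t)$ disjoint from $K$, and $|y-w(t+\eta)|=O(\eta^2)$. Therefore
$F(t+\eta)\geq F(t)-O(\eta^2)$. It follows that $F'\geq 0$ almost
everywhere.
\qed

\begin{defi}\label{defexp}
A $C^1$ curve $w:[0,\ell]\to\R^n$ is {\em expanding} if
$$ \ip{w'(t)}{w(t)-w(s)}\geq 0\qquad{\rm whenever}\ s<t. $$
Equivalently, for each $s$ the distance $|w(t)-w(s)|$ is a
nondecreasing function of $t\geq s$.
\end{defi}

\begin{pro}\label{expands}
Both involutes of a shortest path on the boundary of a smooth convex
body are expanding.
\end{pro}

\pf
The reversed path is also shortest, so it is enough to consider $w$.
Let $s<t$. By \eqref{wprime}, we need to show that $w(s)$ is not
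above $H_t$. If it were, the segment from $w(s)$ to $\gamma(t)$
would avoid the interior of $K$. Since $w(0)=\gamma(0)$, equation
\eqref{minimal} and Lemma~\ref{unwind} would then give
$$
t=d(w(0),\gamma(t))\leq d(w(s),\gamma(t))=|w(s)-\gamma(t)|
\leq s+|\gamma(s)-\gamma(t)|<t .
$$
The last inequality is strict because $k>0$. This is a
contradiction.
\qed

\section{CROFTON-TYPE FORMULA FOR RUNNING MAXIMA}\label{crofton}

Milnor's formula counts all local maxima of a height function, and
the formula of Gulliver and Yamada counts net local maxima. Along a
shortest path there is no bound on the number of local maxima which
is valid for every direction, because of the spirals of \cite{BKZ}.
We shall instead count the times at which the height along the
involute attains its running maximum.

Write $B^n$ for the closed unit ball of $\R^n$ and $\kappa_n$ for
its volume, so that $S^{n-1}$ has area $n\kappa_n$. The {\em dual}
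of a convex cone $Q\subset\R^n$ is
$Q^*=\{e:\ip{e}{a}\geq0\ {\rm for\ all}\ a\in Q\}$.

\begin{defi}\label{defcone}
For a $C^1$ curve $w:[0,\ell]\to\R^n$, let $Q(t)$ be the closed
convex cone generated by the chords $w(t)-w(s)$, $0\leq s\leq t$.
\end{defi}

Thus $e\in Q(t)^*$ exactly when the maximum of $\ip{e}{w}$ over
$[0,t]$ is attained at $t$. The left-hand side of the next formula
is a multiple of the mean width of the convex hull of $w$. The use
of this quantity for self-contracted curves is due to Manselli and
Pucci \cite{MP}, as is Lemma~\ref{acute}. We include the short
proofs.

\begin{pro}\label{represent}
For any $C^1$ curve $w:[0,\ell]\to\R^n$,
$$
\int_{S^{n-1}}\max_{[0,\ell]}\,\ip{e}{w}\ dA(e)=
\int_0^\ell\int_{Q(t)^*\cap S^{n-1}}\ip{e}{w'(t)}\ dA(e)\,dt .
$$
\end{pro}

\pf
Fix $e$, and put $g(t)=\ip{e}{w(t)}$ and $G(t)=\max_{[0,t]}g$. The
function $G$ is Lipschitz. It is locally constant on the open set
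$\{G>g\}$, and $G'=g'$ almost everywhere on
$\{G=g\}=\{t:e\in Q(t)^*\}$. Hence
$$
G(\ell)-\ip{e}{w(0)}=\int_{\{t\,:\,e\in Q(t)^*\}}\ip{e}{w'(t)}\,dt .
$$
Now integrate over $e\in S^{n-1}$ and exchange the order of
integration. The term $\ip{e}{w(0)}$ is odd in $e$, and contributes
nothing.
\qed

\begin{lem}\label{acute}
If $w$ is expanding, then $Q(t)\subset Q(t)^*$ for all $t$.
\end{lem}

\pf
Let $r\leq s\leq t$, and write $a=w(t)-w(r)$ and $b=w(t)-w(s)$. Then
$|a|\geq|w(s)-w(r)|=|a-b|$, so that $2\ip{a}{b}\geq|b|^2\geq0$. Thus
any two generators of $Q(t)$ have nonnegative inner product.
\qed

\vspace{1em}

We next estimate the inner integral of Proposition~\ref{represent}.
We shall use the inequality of Rogers and Shephard \cite{RS}: for a
compact convex set $D\subset\R^m$, the difference body
$D-D=\{x-y:x,y\in D\}$ satisfies
$\vol(D-D)\leq\binom{2m}{m}\vol(D)$.

\begin{lem}\label{share}
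Let $Q\subset\R^n$ be a closed convex cone with $Q\subset Q^*$, and
let $\nu\in Q$ be a unit vector. Then
$$
\int_{Q^*\cap S^{n-1}}\ip{e}{\nu}\ dA(e)\ \geq\
\kappa_{n-1}\binom{2n-2}{n-1}^{-1}.
$$
\end{lem}

\pf
Let $p$ be the orthogonal projection onto $\nu^\perp$, and consider
the compact convex set $D=p(Q^*\cap B^n)$. Since $\nu\in Q^*$, any
point of $Q^*\cap B^n$ may be moved in the direction $\nu$, without
leaving $Q^*$, until it reaches the unit sphere. Thus
$D=p(Q^*\cap S^{n-1})$. Since $\nu\in Q$, the set
$Q^*\cap S^{n-1}$ lies in the hemisphere $\ip{e}{\nu}\geq0$, on
which $p$ is one-to-one with Jacobian $\ip{e}{\nu}$. So the integral
equals $\vol(D)$.

Given $x\in B^n$, let $a$ be the point of $Q$ nearest to $x$, and
put $b=a-x$. Because $Q$ is a convex cone, $b\in Q^*$ and
$\ip{a}{b}=0$. Hence $|a|^2+|b|^2=|x|^2\leq1$. Also
$a\in Q\subset Q^*$. So $x=a-b$ is a difference of two points of
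$Q^*\cap B^n$. Applying $p$, we see that $D-D$ contains the unit
ball of $\nu^\perp$. The conclusion follows from the Rogers-Shephard
inequality with $m=n-1$.
\qed

\begin{cor}\label{explength}
An expanding curve contained in a ball of radius $R$ in $\R^n$ has
length at most $b_nR$, where
$$ b_n=\binom{2n-2}{n-1}\frac{n\kappa_n}{\kappa_{n-1}} . $$
\end{cor}

\pf
Place the origin at the center of the ball. The left-hand side in
Proposition~\ref{represent} is then at most $n\kappa_nR$. For $t>0$
the vector $w'(t)$ lies in $Q(t)$, being a limit of positive
multiples of chords. By Lemmas~\ref{acute} and~\ref{share}, the
right-hand side is at least
$\kappa_{n-1}\binom{2n-2}{n-1}^{-1}\len(w)$.
\qed

\begin{cor}\label{smoothcase}
A shortest path $\gamma$ on the boundary of a smooth convex body in
$\R^n$ has $\TC(\gamma)\leq2b_n$.
\end{cor}

\pf
Let $\ell$ be the length of $\gamma$. By Proposition~\ref{expands}
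and Corollary~\ref{explength}, each of the two involutes in
Observation~\ref{double} has length at most $b_n\ell$.
\qed

\section{UPPER BOUND FOR NONSMOOTH CONVEX BODIES}\label{nonsmooth}

To approximate a given shortest path, we need a uniqueness property.
The boundary of a convex body in $\R^n$, with its intrinsic metric,
has nonnegative curvature in the sense of Alexandrov (see
\cite{AKP}), and shortest paths in such a space do not branch
(\cite{BBI}, section 10.1). Consequently, a subarc of a shortest
path which contains neither endpoint is the only shortest path
between its own ends.

\begin{thm}\label{upper}
Let $K$ be any convex body in $\R^n$, $n\geq2$, and let $\gamma$ be
a shortest path on $\partial K$. Then
$$
\TC(\gamma)\ \leq\
2\binom{2n-2}{n-1}\frac{n\kappa_n}{\kappa_{n-1}}\ \leq\ 4^n .
$$
In particular, $\TC(\gamma)\leq48$ when $n=3$.
\end{thm}

\pf
By \eqref{lsc}, it is enough to prove the bound for subarcs which
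contain neither endpoint. So we may assume that $\gamma$ is the only
shortest path between its ends. Let $\ell$ be its length.

Place the origin in the interior of $K$. Smooth bodies are dense in
the Hausdorff metric (\cite{S}, section 3.4), so there are smooth
bodies $K_i$ with $K\subset K_i\subset(1+\frac1i)K$. The curve
$(1+\frac1i)\gamma$ avoids the interior of $K_i$. Its nearest-point
projection to $K_i$ is a path on $\partial K_i$ of length at most
$(1+\frac1i)\ell$, whose endpoints converge to those of $\gamma$.
Let $\gamma_i:[0,1]\to\partial K_i$ be a shortest path with these
endpoints, parameterized with constant speed.

By the Arzel\`a-Ascoli theorem, a subsequence of the $\gamma_i$
converges uniformly to a path on $\partial K$ of length at most
$\ell$ joining the ends of $\gamma$. By uniqueness, this path is
$\gamma$. Corollary~\ref{smoothcase} and \eqref{lsc} now give
$\TC(\gamma)\leq2b_n$.

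It remains to estimate $b_n$. The Wallis integrals
$I_n=\int_0^\pi\sin^n\theta\,d\theta=\kappa_n/\kappa_{n-1}$ decrease
with $n$ and satisfy $I_nI_{n-1}=2\pi/n$, so $nI_n\leq\sqrt{2\pi n}$.
Together with $\binom{2m}{m}\leq4^m/\sqrt{\pi m}$, this gives
$$ 2b_n\leq2\cdot4^{n-1}\sqrt{\frac{2n}{n-1}}\leq4^n. $$
Finally, $2b_3=2\cdot6\cdot4=48$.
\qed

\vspace{1em}

The theorem carries over to the net total curvature NTC of
\cite{GY}.

\begin{cor}
If $\,\Gamma\subset\partial K$ is a finite graph with $m$ edges,
each of which is a shortest path on $\partial K$, then
${\rm NTC}(\Gamma)\leq m(4^n+\pi)$.
\end{cor}

\pf
${\rm NTC}(\Gamma)$ is the supremum, over inscribed polygonal
graphs, of a sum of contributions from the vertices. A vertex with
unit tangent vectors $T_1,\dots,T_d$ contributes $\pi$ times the
average over $e\in S^{n-1}$ of
$[-\sum_i{\rm sign}\ip{e}{T_i}]^+$. This is the exterior angle when
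$d=2$, and is always at most $d\pi/2$. So the vertices interior to
the edges of $\Gamma$ contribute at most $m\,4^n$, and the vertices
of $\Gamma$ at most $m\pi$.
\qed

\section{SHORTEST PATHS WITH PRESCRIBED TANGENT VECTORS}
\label{prescribed}

Suppose that a shortest path does all its turning very near its
initial point. After translation and rescaling, the involute
unwound from the far end is then close to the curve of unit tangent
vectors. So Proposition~\ref{expands} suggests the following
condition on that curve. We shall show that the condition is
sufficient.

\begin{defi}\label{defcontr}
A smooth regular curve $u$ in $S^{n-1}$, defined on a compact
interval, is {\em strictly contracting} if
$\ip{u'(\sigma)}{u(\tau)}>0$ whenever $\sigma<\tau$.
\end{defi}

\begin{pro}\label{realize}
If $S^{n-1}$ contains a strictly contracting curve of length $L$,
then there are shortest paths on convex polytopes in $\R^n$ with
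total curvature arbitrarily close to $2L$. In particular,
$\TC_n\geq2L$.
\end{pro}

\pf
Let $u:[0,L]\to S^{n-1}$ be the curve, parameterized by arc length.
The quotient $\ip{u'(\sigma)}{u(\tau)}/(\tau-\sigma)$ extends
continuously to $\sigma=\tau$ with the value $1$. So there is $c>0$
with
\begin{equation}\label{margin}
\ip{u'(\sigma)}{u(\tau)}\geq2c\,(\tau-\sigma),\qquad\sigma\leq\tau.
\end{equation}
Let $N$ be a large integer and $\delta=L/N$. Throughout the proof,
the constants implied by $O(\cdot)$ depend only on $u$, and $\delta$
is taken sufficiently small in terms of $u$.

{\bf (1)} We first choose the {\bf directions} of the path. For
$0\leq j\leq N$, put $u_j=u(j\delta)$ and $\nu_j=-u'(j\delta)$. Let
$R_j$ be the reflection in the hyperplane
$(\nu_{j-1}+\nu_j)^\perp$, so that $R_j\nu_{j-1}=-\nu_j$. Define
unit vectors by $T_0=u_0$ and $T_j=R_jT_{j-1}$. By induction
$\ip{T_j}{\nu_j}=0$, and
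\begin{equation}\label{step}
T_j-T_{j-1}=-2\ip{T_{j-1}}{\nu_j}\,
\frac{\nu_{j-1}+\nu_j}{|\nu_{j-1}+\nu_j|^2}.
\end{equation}

We have $\ip{u_{j-1}}{\nu_{j-1}}=0$ and
$\ip{u_{j-1}}{\nu_j}=\ip{u_{j-1}-u_j}{\nu_j}=\delta+O(\delta^2)$.
Hence
$$R_ju_{j-1}=u_{j-1}-\delta\nu_{j-1}+O(\delta^2)=u_j+O(\delta^2).$$
As the $R_j$ are isometries, these errors at most add up, and
$T_j=u_j+O(\delta)$. Now $T_j-u_j$ is orthogonal to $\nu_j$, and
$|\nu_i-\nu_j|=O(|i-j|\delta)$. It follows that
$\ip{T_j}{\nu_i}=\ip{u_j}{\nu_i}+O(|i-j|\delta^2)$. Using
\eqref{margin} and \eqref{step}, we obtain
\begin{equation}\label{future}
\ip{T_j}{\nu_i}\leq-c\,(j-i)\,\delta\qquad{\rm for}\ i\leq j,
\end{equation}
\begin{equation}\label{next}
\ip{T_{j-1}}{\nu_j}=\delta+O(\delta^2),\qquad
|T_j-T_{j-1}|=\delta+O(\delta^2).
\end{equation}

{\bf (2)} We next construct the {\bf path and the polyhedron}. Put
$s_0=0$ and $s_j=\delta^{2(N+1-j)}$ for $1\leq j\leq N+1$. Thus
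$s_j\leq\delta^2s_{j+1}$ and $s_{N+1}=1$. Let $\gamma$ be the
polygonal arc of length $1$ with vertices
$$ x_0=0,\qquad x_{j+1}=x_j+(s_{j+1}-s_j)\,T_j\quad(0\leq j\leq N). $$
Write $h_j=\ip{x_j}{\nu_j}$. Then $h_0=0$, and for $1\leq j\leq N$,
\begin{equation}\label{scales}
x_j=s_j\big(T_{j-1}+O(\delta^2)\big),\qquad
h_j=s_j\big(\delta+O(\delta^2)\big).
\end{equation}
Define
$$
f_j(y)=\ip{y}{\nu_j}-h_j,\qquad
P=\{y\in\R^n:f_j(y)\leq0\ {\rm for}\ 0\leq j\leq N\}.
$$

We check that $\gamma\subset\partial P$. On the segment
$[x_j,x_{j+1}]$ we have $f_j=0$. For $i<j$, the function $f_i$
vanishes at $x_i$ and does not increase along $\gamma$ afterwards,
by \eqref{future}. The function $f_{j+1}$ increases along the
segment, by \eqref{next}, and vanishes at its end. For $i\geq j+2$,
the points $y$ of the segment satisfy
$|y|\leq s_{j+1}\leq\delta^2s_i<h_i$, so $f_i(y)<0$. At the midpoint
of the last segment only $f_N$ vanishes, and so $P$ has interior
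points close to that midpoint.

{\bf (3)} We determine {\bf which faces lie near the path}. Let
$y=rv\in P$, where $r>0$ and $v$ is a unit vector with
$v=T_k+O(\delta)$ for some $k$. We claim:

\vspace{2mm}

(a) if $r\geq s_{k+1}/2$, then $f_i(y)<0$ for all $i<k$;

(b) if $r\leq s_{k+1}/2$, then $f_i(y)<0$ for all $i>k$.

\vspace{2mm}

\noindent
In case (a) we have $h_k\leq s_k\leq2\delta^2r$ and $h_i\geq0$. By
\eqref{future},
$$
f_k(y)-f_i(y)\geq r\ip{v}{\nu_k-\nu_i}-h_k
\geq r\,(k-i)\big(c\,\delta-O(\delta^2)\big)-2\delta^2r>0 .
$$
Since $f_k(y)\leq0$, this proves (a). In case (b), if $i\geq k+2$
then $r<h_i$, and $f_i(y)<0$. If $i=k+1$, then \eqref{next} and
\eqref{scales} give
$$
f_{k+1}(y)-f_k(y)=r\big(\delta+O(\delta^2)\big)
-s_{k+1}\big(\delta+O(\delta^2)\big)<0 .
$$
This proves (b).

{\bf (4)} We now prove {\bf minimality}. Consider the affine
functions
$$ \varphi_j(y)=s_j+\ip{y-x_j}{T_j},\qquad 0\leq j\leq N, $$
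each of which has Lipschitz constant $1$. The difference
$\varphi_j(y)-\varphi_{j-1}(y)=\ip{y-x_j}{T_j-T_{j-1}}$ is a
multiple of $f_{j-1}(y)+f_j(y)$, by \eqref{step}. Thus
\begin{equation}\label{ridge}
\varphi_j=\varphi_{j-1}\qquad{\rm wherever}\qquad f_{j-1}=f_j=0 .
\end{equation}
Also $\varphi_j(0)=O(\delta^2s_j)$, by \eqref{next} and
\eqref{scales}.

Let $\Pi=\{\varphi_N=1\}$ be the hyperplane through $x_{N+1}$
orthogonal to $T_N$. We claim that every path on $\partial P$ from
$0$ to $\Pi$ has length at least $1$. Suppose instead that
$\beta:[0,\ell]\to\partial P$ is such a path, parameterized by arc
length, with $\ell<1$. By downward induction on $j$, we shall find
times $t_j$ with
\begin{equation}\label{ahead}
\varphi_j(\beta(t_j))>t_j\qquad{\rm and}\qquad
|\beta(t_j)|\geq s_{j+1}/2 .
\end{equation}
For $j=0$ this is a contradiction, since
$\varphi_0(\beta(t))\leq|\beta(t)|\leq t$.

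For $j=N$ we take $t_N=\ell$, noting that
$|\beta(\ell)|\geq1-\varphi_N(0)\geq\frac12$. Assume \eqref{ahead}
for some $j\geq1$. The function $\varphi_j(\beta(t))-t$ is
nonincreasing, so for $t\leq t_j$ we have
$\varphi_j(\beta(t))>t\geq|\beta(t)|$. Writing $\beta(t)=rv$ with
$|v|=1$, we find
$$
\frac r2\,|v-T_j|^2=|\beta(t)|-\ip{\beta(t)}{T_j}<\varphi_j(0)
=O(\delta^2s_j).
$$
Hence $v=T_j+O(\delta)=T_{j-1}+O(\delta)$ whenever $t\leq t_j$ and
$r\geq s_j/2$.

Choose a closed interval $J\subset[0,t_j]$ along which $|\beta|$
goes from $s_j/2$ to $s_{j+1}/2$ while staying between these values.
By (a) with $k=j-1$ and (b) with $k=j$, only $f_{j-1}$ and $f_j$ can
vanish on $\beta(J)$. At each point at least one of them does, as
$\beta$ lies in $\partial P$. At the first point of $J$ we have
$f_j<0$, by (b) with $k=j-1$. At the last point we have $f_{j-1}<0$,
by (a) with $k=j$. So $J$ is covered by the two nonempty closed sets
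on which $f_{j-1}\circ\beta$ and $f_j\circ\beta$ vanish, and these
must have a common point $t_{j-1}$. By \eqref{ridge}, this point
satisfies \eqref{ahead} with $j-1$ in place of $j$. The claim is
proved.

{\bf (5)} Finally, we {\bf reflect} in $\Pi$. The reflection is
$\rho(y)=y+2(1-\varphi_N(y))\,T_N$. If $\varphi_N(y)\leq1$, then
$f_i(\rho(y))\leq f_i(y)$ for all $i$, by \eqref{future}. So the
symmetric polyhedron $\widetilde P=P\cap\rho(P)$ coincides with $P$
in the half-space $\{\varphi_N\leq1\}$, which contains $\gamma$. In
particular, $\widetilde P$ has interior points, and
$\widetilde\gamma=\gamma\cup\rho(\gamma)$ is a path of length $2$ on
$\partial\widetilde P$ from $0$ to $\rho(0)$.

Any path on $\partial\widetilde P$ with these endpoints meets $\Pi$.
By part {\bf (4)} and symmetry, it has length at least $1$ before
the first meeting, and at least $1$ after the last. Hence
$\widetilde\gamma$ is a shortest path. It remains so when
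$\widetilde P$ is intersected with a large cube, which makes it a
polytope. By \eqref{next},
$$\TC(\widetilde\gamma)=2N\big(\delta+O(\delta^2)\big)=2L+O(\delta),$$
and we may let $N\to\infty$.
\qed

\section{LOWER BOUNDS OF TOTAL CURVATURE}\label{lowbds}

It remains to find long strictly contracting curves. We use screw
lines in the sense of von Neumann and Schoenberg \cite{NS}, with
widely separated frequencies. Each new pair of coordinates wraps a
very thin helix around the previous curve, and multiplies its length
by nearly $\sqrt5$.

Write $\sinc(x)=\frac{\sin x}{x}$, with $\sinc(0)=1$. Put $c_1=1$
and $c_j=4\cdot5^{j-2}$ for $j\geq2$, so that
$c_1+\dots+c_m=5^{m-1}$.

\begin{lem}\label{freq}
Let $0<b<\pi$. There are positive numbers
$\omega_1=1,\omega_2,\omega_3,\dots$ such that for every $m$,
$$ F_m(x):=\sum_{j=1}^mc_j\,\sinc(\omega_jx)>0
\qquad{\it for}\ 0\leq x\leq b . $$
For $j\geq2$, each $\omega_j$ may be taken as large as desired.
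\end{lem}

\pf
The number $\mu=-\min\sinc$ is less than $\frac14$. In fact,
$\sinc(x)\geq0$ on $[0,\pi]$; $|\sinc(x)|\leq(x-\pi)/x<\frac14$ on
$[\pi,4]$; and $|\sinc(x)|<\frac14$ for $x>4$.

Clearly $F_1>0$ on $[0,b]$. Suppose that $F_m>0$ on $[0,b]$. Since
$c_{m+1}=4F_m(0)$, there is $\eta\in(0,b)$ with $F_m>\mu\,c_{m+1}$
on $[0,\eta]$. On this interval $F_{m+1}>0$ for any choice of
$\omega_{m+1}$. On $[\eta,b]$, the new term tends uniformly to zero
as $\omega_{m+1}\to\infty$. So $F_{m+1}>0$ on $[0,b]$ for all
sufficiently large $\omega_{m+1}$.
\qed

\begin{thm}\label{expon}
For all $n\geq2$, we have
$\TC_n\geq2\pi\cdot5^{(\lfloor n/2\rfloor-1)/2}$.
\end{thm}

\pf
Let $m=\lfloor n/2\rfloor$, and regard ${\mathbb C}^m$ as a subspace
of $\R^n$. With $b$ and $\omega_j$ as in Lemma~\ref{freq}, put
$Z=\big(\sum_{j=1}^mc_j/\omega_j^2\big)^{1/2}$ and
$$
u(\sigma)=\frac1Z\left(\frac{\sqrt{c_1}}{\omega_1}\,
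e^{i\omega_1\sigma},\ \dots,\ \frac{\sqrt{c_m}}{\omega_m}\,
e^{i\omega_m\sigma}\right),\qquad0\leq\sigma\leq b .
$$
This curve lies in $S^{n-1}$ and has constant speed
$5^{(m-1)/2}/Z$. For $\sigma<\tau$,
$$
\ip{u'(\sigma)}{u(\tau)}=\frac1{Z^2}\sum_{j=1}^m
\frac{c_j}{\omega_j}\sin\big(\omega_j(\tau-\sigma)\big)
=\frac{\tau-\sigma}{Z^2}\,F_m(\tau-\sigma)>0 .
$$
So $u$ is strictly contracting, and Proposition~\ref{realize} gives
$\TC_n\geq2b\cdot5^{(m-1)/2}/Z$. We may take $b$ arbitrarily close
to $\pi$, and then $Z$ arbitrarily close to $1$.
\qed

\begin{rem}
Traversed backwards, these curves are expanding, and they lie in the
unit ball. Thus the best constant in Corollary~\ref{explength} also
grows exponentially with $n$. For earlier bounds on the length of
self-contracted curves, see \cite{MP}, \cite{DDDL} and \cite{GBR}.
\end{rem}

In $\R^3$, a curve made of two great-circle arcs does better than
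Theorem~\ref{expon}.

\begin{thm}\label{three}
$\TC_3\geq3\pi$.
\end{thm}

\pf
Let $\frac\pi2<a<\pi$ and $0<b<\frac\pi2$, and choose $\alpha$ with
$0<\cos\alpha<\sin a\,\cos b$. Define a curve of length $a+b$ in
$S^2$ by
$$
u(\sigma)=\left\{
\begin{array}{ll}
(\cos\sigma,\ \sin\sigma,\ 0), & -a\leq\sigma\leq0,\\[1mm]
(\cos\sigma,\ \cos\alpha\,\sin\sigma,\ \sin\alpha\,\sin\sigma),
& \ \ 0\leq\sigma\leq b.
\end{array}\right.
$$
If $\sigma<\tau$ belong to the same arc, then
$\ip{u'(\sigma)}{u(\tau)}=\sin(\tau-\sigma)>0$. If they belong to
different arcs, then
$$
\ip{u'(\sigma)}{u(\tau)}=
|\sin\sigma|\cos\tau+\cos\alpha\,\cos\sigma\,\sin\tau .
$$
For $\sigma\geq-\frac\pi2$ the two terms are nonnegative and not
both zero. For $\sigma<-\frac\pi2$ their sum is at least
$\sin a\,\cos b-\cos\alpha>0$. So the inequality of
Definition~\ref{defcontr} holds, with either one-sided derivative at
the corner.

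We need to smooth the corner. The two one-sided derivatives there
have inner product $\cos\alpha$. Hence there is $\eta_0>0$ such that
any two tangent vectors of $u$, at parameters differing by at most
$3\eta_0$, have inner product at least $\frac12\cos\alpha$. Prolong
the two arcs slightly at their outer ends. Let $u_\eta$ be obtained
by convolving $u$ with a nonnegative mollifier supported in
$[-\eta,\eta]$, projecting radially to $S^2$, and restricting to
$[-a,b]$. Then $u_\eta=u+O(\eta)$, and $u_\eta'(\sigma)$ differs by
$O(\eta)$ from an average of the values of $u'$ on
$[\sigma-\eta,\sigma+\eta]$.

Let $\eta$ be small. For $0<\tau-\sigma\leq\eta_0$ we have
$$
\ip{u_\eta'(\sigma)}{u_\eta(\tau)}=
\int_\sigma^\tau\ip{u_\eta'(\sigma)}{u_\eta'(s)}\,ds>0 .
$$
For $\tau-\sigma\geq\eta_0$ the left-hand side is again positive,
because by compactness $\ip{u'(\sigma)}{u(\tau)}$ has a positive
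lower bound for $\tau-\sigma\geq\eta_0/2$. So $u_\eta$ is strictly
contracting, and its length tends to $a+b$ as $\eta\to0$.
Proposition~\ref{realize} gives $\TC_3\geq2(a+b)$. Now let
$a\to\pi$ and $b\to\frac\pi2$.
\qed

\begin{rem}
We have not determined the exact value of $\,\TC_3$. Nor do we know
whether $\TC_n^{1/n}$ converges. By Theorems~\ref{upper}
and~\ref{expon}, its limit points lie between $5^{1/4}$ and $4$.
\end{rem}

\begin{thebibliography}{DDDL}

\bibitem[AHSV]{AHSV} P. K. Agarwal, S. Har-Peled, M. Sharir and
K. R. Varadarajan, {\it Approximating shortest paths on a convex
polytope in three dimensions}, J. ACM {\bf 44} (1997), 567--584.

\bibitem[AKP]{AKP} S. Alexander, V. Kapovitch and A. Petrunin,
{\it An optimal lower curvature bound for convex hypersurfaces in
Riemannian manifolds}, Illinois J. Math. {\bf 52} (2008),
1031--1033.

\bibitem[BKZ]{BKZ} I. B\'ar\'any, K. Kuperberg and T. Zamfirescu,
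{\it Total curvature and spiralling shortest paths}, Discrete
Comput. Geom. {\bf 30} (2003), 167--176.

\bibitem[BBI]{BBI} D. Burago, Yu. Burago and S. Ivanov,
{\it A Course in Metric Geometry}. Graduate Studies in Mathematics
{\bf 33}, Amer. Math. Soc., 2001.

\bibitem[DDDL]{DDDL} A. Daniilidis, G. David, E. Durand-Cartagena
and A. Lemenant, {\it Rectifiability of self-contracted curves in
the Euclidean space and applications}, J. Geom. Anal. {\bf 25}
(2015), 1211--1239.

\bibitem[GY]{GY} R. Gulliver and S. Yamada, {\it Total curvature of
graphs after Milnor and Euler}, Pacific J. Math. {\bf 256} (2012),
317--357.

\bibitem[GBR]{GBR} C. Gupta, S. Balakrishnan and A. Ramdas,
{\it Path length bounds for gradient descent and flow}, J. Mach.
Learn. Res. {\bf 22} (2021).

\bibitem[LP]{LP} N. Lebedeva and A. Petrunin, {\it On the total
curvature of minimizing geodesics on convex surfaces},
St. Petersburg Math. J. {\bf 29} (2018), 139--153.

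\bibitem[Li]{Li} J. Liberman, {\it Geodesic lines on convex
surfaces}, C. R. (Doklady) Acad. Sci. URSS {\bf 32} (1941),
310--313.

\bibitem[MP]{MP} P. Manselli and C. Pucci, {\it Maximum length of
steepest descent curves for quasi-convex functions}, Geom. Dedicata
{\bf 38} (1991), 211--227.

\bibitem[MiP]{MiP} E. Miller and I. Pak, {\it Metric combinatorics
of convex polyhedra: cut loci and nonoverlapping unfoldings},
Discrete Comput. Geom. {\bf 39} (2008), 339--388.

\bibitem[M]{M} J. Milnor, {\it On the total curvature of knots},
Annals of Math. {\bf 52} (1950), 248--257.

\bibitem[NS]{NS} J. von Neumann and I. J. Schoenberg, {\it Fourier
integrals and metric geometry}, Trans. Amer. Math. Soc. {\bf 50}
(1941), 226--251.

\bibitem[RS]{RS} C. A. Rogers and G. C. Shephard, {\it The
difference body of a convex body}, Arch. Math. {\bf 8} (1957),
220--233.

\bibitem[S]{S} R. Schneider, {\it Convex Bodies: The
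Brunn-Minkowski Theory}, second edition. Cambridge University
Press, 2014.

\end{thebibliography}
\end{document}
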